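\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bs}{\mathbb S}
\newcommand{\map}{\operatorname{map}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title{A short proof that homotopy fixed point sets of elliptic spaces are elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a path connected topological group with the homotopy type of a finite CW-complex, for instance a compact connected Lie group, acting on a rational elliptic space $X$. Buijs, F\'elix, Huerta and Murillo proved that every path component of $X^{hG}$ is elliptic. We give a short proof of their theorem in its full generality. It rests on Nakayama's lemma and on the fact that the coefficients of a polynomial are linear combinations of its values.
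\end{abstract}

\section*{Introduction}

For a finite $p$-group $G$ and a finite $G$-complex $X$, the solution of the \emph{generalized Sullivan conjecture} \cite{Ca,La} identifies the homotopy fixed points of the $p$-completion of $X$ with the $p$-completion of $X^G$. For connected groups and rational spaces there is no such identification: the trivial circle action on $\bs^3_\bq$ has homotopy fixed point set $\bs^1_\bq\times \bs^3_\bq$. One can still ask which finiteness properties of $X$ pass to its homotopy fixed points.

Throughout, $G$ is a path connected topological group with the homotopy type of a finite CW-complex. The \emph{homotopy fixed point set} $X^{hG}=\map^G(EG,X)$ of a $G$-space $X$ is regarded as the space $\sec\xi$ of sections of the Borel fibration
$$
X\longrightarrow X_{hG}\stackrel{\xi}{\longrightarrow}BG.
$$
A path connected nilpotent space is \emph{elliptic} if its rational homotopy and its rational cohomology both have finite total dimension.

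The rational homotopy of $X^{hG}$ was studied for circle actions in \cite{BFM2}, and computed for $\bs^3$-actions on spheres and projective spaces in \cite{HLS}. The general finiteness result is due to Buijs, F\'elix, Huerta and Murillo \cite[Thm.~1]{BFHM}, and it is the one proved here (see Theorem \ref{main}).

\begin{theorem}\label{intro}
For any action of $G$ on the rationalization $X_\bq$ of an elliptic space $X$, all path components of $(X_\bq)^{hG}$ are elliptic.
\end{theorem}

The space $X$ need not be simply connected, and the action need not come from an action on $X$ or have a fixed point.

The proof in \cite{BFHM}, the only earlier one known to us, starts from two classical tools: Halperin's criterion for ellipticity \cite{Hal} and Haefliger's model for spaces of sections \cite{Hae}. It orders the even generators of that model by a ratio of degrees, with two further rules to break ties. It then expands the differential through iterated diagonals and shows, by a case analysis of the resulting monomials, that each generator is nilpotent modulo the earlier ones.

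We start from the same two tools, but we neither order the generators nor compute the differential. Halperin's criterion reduces the problem to the finite dimensionality of a commutative algebra. The generators of this algebra are the coefficients of some polynomials in the generators of $H^*(BG;\bq)$. By Nakayama's lemma, the \emph{values} of these polynomials at any one rational point lie in a finite dimensional subalgebra. Finitely many values recover the coefficients, and the theorem follows.

These steps have familiar antecedents. The use of Nakayama's lemma parallels the finite generation of equivariant cohomology over $H^*(BG)$ \cite{Qu}. Evaluating equivariant models at points is a standard device for torus actions \cite{AP}. Lemma \ref{values} is a variant of the classical fact that a polynomial which is integral over a polynomial ring has integral coefficients \cite[Ch.~5, Ex.~9]{AM}. The contribution of this note is to apply them to the model of the evaluation map.

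Section 1 states the two classical tools in the form we need. Theorem \ref{intro} is proved in Section 2, and Section 3 illustrates the argument on circle actions.

\section{Preliminaries: pure quotients and models of sections}

Our reference for rational homotopy theory is \cite{FHT}. Algebras are over $\bq$, and CDGA stands for commutative differential graded algebra. Sullivan algebras are generated in degrees $\ge1$. A nilpotent space of finite rational type is elliptic exactly when it has a finitely generated Sullivan model with finite dimensional cohomology.

Define the \emph{pure quotient} of a CDGA $C$ by
$$
\overline C=C/(C^{\odd},\,dC^{\odd}).
$$
It is evenly graded, so it is an ordinary commutative algebra with zero differential. Every morphism from $C$ to an evenly graded CDGA factors through $\overline C$. For a Sullivan algebra $M=(\Lambda V,d)$ we have
$$
\overline M=\Lambda V^{\even}/(d_\sigma V^{\odd}),
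$$
where the associated pure differential $d_\sigma$ sends $v\in V$ to the component of $dv$ in $\Lambda V^{\even}$.

\begin{theorem}[Halperin {\cite[Prop.~1]{Hal}}, {\cite[Prop.~32.4]{FHT}}]\label{halperin}
Let $M=(\Lambda V,d)$ be a Sullivan algebra with $\dim V<\infty$.
\begin{itemize}
\item[(i)] If $\dim\overline M<\infty$, then $\dim H^*(M)<\infty$.
\item[(ii)] If $M$ is minimal and $\dim H^*(M)<\infty$, then $\dim\overline M<\infty$.
\end{itemize}
\end{theorem}

The references phrase this with $H^*(\Lambda V,d_\sigma)$ in place of $\overline M$. That is equivalent: $(\Lambda V,d_\sigma)$ is a Koszul complex over $\Lambda V^{\even}$, so its homology is a finitely generated $\overline M$-module containing $\overline M$. Part (i) comes from the odd spectral sequence, which leads from $H^*(\Lambda V,d_\sigma)$ to $H^*(M)$ whether or not $M$ is minimal. Generators of degree one are allowed in both parts.\footnote{In \cite{FHT} it is assumed that $V^1=0$, and (ii) reduces to that case by induction on $\dim V^1$. Choose a nonzero cocycle $v\in V^1$ and put $M'=M/(v)$, so that $\overline{M'}=\overline M$. In the Wang sequence $H^k(M)\to H^k(M')\stackrel{\theta}{\to}H^k(M')$ the map $\theta$ is nilpotent, by the Sullivan condition. Hence $H^k(M)=0$ forces $H^k(M')=0$.}

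We turn to spaces of sections. Let $p$ be a nilpotent fibration over a finite complex, with rational fibre. Suppose that it has a relative Sullivan model $A\to(A\otimes\Lambda V,D)$ with $A$ and $V$ finite dimensional. As $v$ and $\alpha$ run through homogeneous bases of $V$ and $A$, let $W$ be the graded vector space with basis the symbols $v_\alpha$, of degree $|v|-|\alpha|$. Give $\Lambda W$ the unique differential for which the $A$-algebra morphism
\begin{equation}\label{evaluation}
A\otimes\Lambda V\longrightarrow A\otimes\Lambda W,\qquad v\longmapsto\sum_\alpha \alpha\otimes v_\alpha,
\end{equation}
commutes with differentials.

\begin{theorem}[Haefliger \cite{Hae}; see also \cite{BS,BFM1,BM,Mo}]\label{haefliger}
Every path component of $\sec p$ is nilpotent and has a finitely generated Sullivan model $S$ which is a quotient of the CDGA $\Lambda W$.
\end{theorem}

Explicitly, a section in the component determines an augmentation $\varphi$ of $\Lambda W$, and one divides by $W^{<0}$, by $dW^0$ and by the elements $w-\varphi(w)$ with $w\in W^0$. We shall not need this description.

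Now consider the base $BG$. It is simply connected and of finite type, so we take it to be a CW-complex with finite skeleta. Its minimal model is a polynomial algebra
$$
R=\bq[a_1,\dots,a_m]
$$
on generators of positive even degree, with zero differential \cite[Prop.~15.15]{FHT}. If $G$ acts on a rational nilpotent space $F$ with finitely generated minimal model $M=(\Lambda V,d)$, the Borel fibration $\xi$ is nilpotent and has a model \cite[\S15]{FHT}
$$
R\longrightarrow E=(R\otimes\Lambda V,D)\longrightarrow M=E/R^+E.
$$
For any CDGA $S$, we view the elements of $R\otimes S=S[a_1,\dots,a_m]$ as polynomials with coefficients in $S$. Theorem \ref{haefliger} then takes the following form.

\begin{proposition}\label{model}
Each path component of $F^{hG}$ is nilpotent and has a finitely generated Sullivan model $S$ for which there is an $R$-linear CDGA morphism
$$
\varepsilon\colon E\longrightarrow S[a_1,\dots,a_m]
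$$
such that the coefficients of the polynomials $\varepsilon(v)$, $v\in V$, generate $S$.
\end{proposition}

\begin{proof}
Choose $n\ge1$ with $V^{>n}=0$, so that $\pi_{>n}(F)=0$. Let $p$ be the restriction of $\xi$ to the $(n+2)$-skeleton $B$ of $BG$. The obstructions to extending sections, or families of sections, over the remaining cells lie in $\pi_{>n}(F)$. Hence the restriction $\sec\xi\to\sec p$ is a weak equivalence.

The inclusion $B\subset BG$ has a model $R\to A$ which is bijective in degrees $\le n+1$ and has $A$ finite dimensional. Indeed, its relative minimal model adds generators only in degrees $\ge n+2$, and we may divide by an acyclic ideal which lies in degrees $\ge n+2$ and contains everything of degree $>n+2$. Then $A\otimes_RE$ models $p$. Theorem \ref{haefliger} and (\ref{evaluation}) give $S$, together with an $A$-linear CDGA morphism $A\otimes_RE\to A\otimes S$ whose coefficients on $V$ generate $S$.

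Since $S$ has no elements of negative degree, $R\otimes S\to A\otimes S$ is bijective in degrees $\le n+1$. So the images of the elements of $V$ lift uniquely, with the same coefficients, and define an $R$-algebra morphism $\varepsilon\colon E\to R\otimes S$. The identities $\varepsilon(Dv)=d\varepsilon(v)$ hold because they lie in degrees $\le n+1$ and hold in $A\otimes S$.
\end{proof}

\section{Homotopy fixed points of elliptic spaces}

\begin{theorem}\label{main}
Let $X$ be an elliptic space and let $G$ act on $X_\bq$. Then every path component of $(X_\bq)^{hG}$ is elliptic.
\end{theorem}

\begin{proof}
Fix a component, and take $M$, $E$, $S$ and $\varepsilon$ as above for $F=X_\bq$. As $S$ is finitely generated, Theorem \ref{halperin}(i) reduces us to showing that $\dim\overline S<\infty$.

The algebra $\overline E/R^+\overline E=\overline M$ is finite dimensional by Theorem \ref{halperin}(ii). By induction on the degree (the graded Nakayama lemma), homogeneous lifts of a basis of $\overline M$ generate $\overline E$ as an $R$-module. Thus $\overline E$ is a finitely generated $R$-module.

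Since $\overline S[a_1,\dots,a_m]$ is evenly graded, $\varepsilon$ induces a morphism of $R$-algebras
$$
\overline\varepsilon\colon\overline E\longrightarrow\overline S[a_1,\dots,a_m].
$$
The coefficients of the images of a basis of $V$ generate $\overline S$. Forgetting the gradings, we conclude by the next lemma, with $T=\overline E$ and $U=\overline S$.
\end{proof}

\begin{lemma}\label{values}
Let $T$ be a commutative $R$-algebra which is finitely generated as an $R$-module, let $U$ be a commutative $\bq$-algebra, and let $f\colon T\to U[a_1,\dots,a_m]$ be a morphism of $R$-algebras. If $U$ is generated by finitely many coefficients of polynomials in $f(T)$, then $\dim U<\infty$.
\end{lemma}

\begin{proof}
For $c\in\bq^m$, the values at $c$ form a subalgebra
$$
U_c=\{f(t)(c):t\in T\}\subset U.
$$
It is finite dimensional: evaluation at $c$ sends $R$ to $\bq$, so $U_c$ is spanned by the images of a finite set of module generators of $T$.

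By Lagrange interpolation in each variable, every coefficient of a polynomial is a rational linear combination of its values at finitely many points of $\bq^m$. Hence finitely many subalgebras $U_{c_1},\dots,U_{c_k}$ generate $U$. As $U$ is commutative, the multiplication $U_{c_1}\otimes\dots\otimes U_{c_k}\to U$ is onto.
\end{proof}

\section{Circle actions and other bases}

Nothing in this section is needed for the proof above.

\begin{example}
Consider a circle action on $\bs^4_\bq$ whose Borel fibration has the model
$$
E=(\bq[a]\otimes\Lambda(x,y),D),\qquad Dx=0,\quad Dy=x^2+\lambda a^2x,
$$
with $|a|=2$, $|x|=4$, $|y|=7$ and $\lambda\in\bq$. For the component of the section $x\mapsto0$ we have $\varepsilon(x)=u+aw$, where $|u|=4$ and $|w|=2$. The algebra $\overline S$ is generated by $u$ and $w$, and
$$
(u+aw)^2+\lambda a^2(u+aw)=0\quad\text{in }\overline S[a].
$$
Setting $a=0$ and $a=1$ shows that $u$ and $u+w$ satisfy monic quadratic equations. Therefore $\dim\overline S\le4$, whatever the value of $\lambda$.
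\end{example}

\begin{remark}
The group enters only through $BG$. The same proof applies to the sections of any fibration with rational elliptic fibre, over a simply connected CW-complex of finite type whose rational cohomology is a polynomial algebra on finitely many even generators.

Some condition on the base is necessary. If we take $\lambda=0$ in the example and replace $\bq[a]$ by $\bq[a]/(a^2)$, we obtain the model of $\map(\bs^2,\bs^4_\bq)$. Evaluation at $a=1$ is no longer available, and only the relations $u^2=uw=0$ remain. No power of $w$ is then a boundary, so this mapping space is not elliptic.
\end{remark}

\end{document}
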